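\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\core}{\operatorname{Core_{RF}}}
\newcommand{\depth}{\operatorname{Depth_{RF}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\gp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Residual finiteness depths of finitely presented groups]{The residual finiteness depths of\\ finitely presented groups}
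\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordinal is the residual finiteness depth of a finitely presented group if and only if it is $0$, $1$, a computable limit ordinal, or the successor of a computable limit ordinal. This answers a question of Bridson. The limit ordinals in the list are realised by groups with finite $2$-dimensional classifying spaces, and their successors by groups of type $F_\infty$. In contrast, every ordinal that is the depth of a countable group is the depth of a group of type $FP_\infty$.
\end{abstract}

\maketitle

The intersection of the finite-index subgroups of a group $G$ is called its \emph{residual core}, $\core(G)$. Iterating this operation, and taking intersections at limit stages, one obtains a descending series of subgroups $\core^\alpha(G)$ indexed by the ordinals. The \emph{residual finiteness depth} of Brody and Jankiewicz \cite{BJ} records where and how this series reaches the identity. A countable group has $\depth(G)=\omega\cdot\alpha$ if $\core^\alpha(G)$ is trivial and all of the earlier terms are infinite, and it has $\depth(G)=\omega\cdot\alpha+1$ if $\core^\alpha(G)$ is finite and non-trivial. If the series never reaches the identity, then $G$ has no depth.

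Brody and Jankiewicz constructed finitely generated groups of depth $\omega\cdot n$ for each integer $n\ge1$. Bridson \cite[Theorem B]{Bri} proved that the depths of finitely generated groups are $0$, $1$, the countable limit ordinals and their successors. He also realised $\omega\cdot n$ and $\omega\cdot n+1$ by finitely presented groups \cite[Theorem A]{Bri}. His paper leaves open the existence of a finitely presented group of any depth $\ge\omega^2$. It ends by asking which ordinals occur for finitely presented groups, and in particular whether all limit ordinals below $\omega^\omega$ and their successors do \cite[Question 6.2]{Bri}; see also \cite[Question 5.5]{BJ}.

We give a complete answer. Recall that an ordinal is \emph{computable} if it is the order type of a computable well-ordering of a computable subset of $\N$. These are the ordinals below the Church--Kleene ordinal $\omega_1^{\rm CK}$; they include $\omega^2$, $\omega^\omega$ and $\epsilon_0$.

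\begin{thmA}\label{tA}
The following conditions on an ordinal $\delta$ are equivalent:
\begin{enumerate}
\item $\delta$ is the residual finiteness depth of a finitely presented group;
\item $\delta$ is the residual finiteness depth of a recursively presented group;
\item $\delta$ is $0$, $1$, a computable limit ordinal, or the successor of a computable limit ordinal.
\end{enumerate}
Moreover, for each computable limit ordinal $\lambda$ there is a group of depth $\lambda$ with a finite $2$-dimensional classifying space, and a group of depth $\lambda+1$ that is of type $F_\infty$.
\end{thmA}

The dimension cannot be lowered, since free groups have depth at most $\omega$. A group of depth $\lambda+1$ has torsion, so it cannot have a finite-dimensional classifying space.

If finite presentability is replaced by its homological counterparts, the restriction to computable ordinals disappears. Thus ``finitely generated'' can be strengthened to ``of type $FP_\infty$'' in Bridson's classification.

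\begin{thmA}\label{tB}
For each countable limit ordinal $\lambda$ there is a group of depth $\lambda$ that acts freely and cocompactly on an acyclic $2$-complex (and so is of type $FP$), and a group of depth $\lambda+1$ that is of type $FP_\infty$.
\end{thmA}

Both results rest on a version of Higman's embedding theorem \cite{Hig} that controls residual cores.

\begin{thmA}\label{tC}
Every recursively presented group $G$ embeds in a finitely presented group $H$ such that $\core^4(H)$ is a free product of a free group and groups isomorphic to subgroups of $G$. If the given presentation of $G$ is aspherical, then $H$ has a finite aspherical presentation.
\end{thmA}

When $\alpha$ is infinite we have $4+\alpha=\alpha$, so the four extra steps cost nothing. Bridson used the same absorption to pass from countable to finitely generated groups \cite[Section 4]{Bri}. The construction is effective, and this has the following consequence.

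\begin{corA}\label{cD}
The set of finite presentations of groups that have a residual finiteness depth is $\Pi^1_1$-complete.
\end{corA}

The existence of a Higman embedding that preserves asphericity is a theorem of Sapir \cite{Sap}. The new feature of Theorem \ref{tC} is the control on cores, and our proof does not use his theorem. Higman's rope trick is unsuitable here, because the groups it produces are not of type $FP_3$ \cite{FFZ}. So are the universal groups of types $FP_n$ and $F_\infty$ in the recent preprints \cite{BM,OAI}, which contain $\Q$ and therefore have no depth. Instead, we cut the relators into triangles and make all of the triangles conjugate. The pattern in which they share edges is then expressed by three families of commutation relations, and these are generated by a register machine, in the manner of Aanderaa and Cohen \cite{AC}.

Section \ref{s:1} contains preliminaries. In Section \ref{s:2} we treat depths below $\omega^2$, and in Section \ref{s:3} we build infinite aspherical presentations of groups of arbitrary limit depth. Section \ref{s:4} encodes register machines in groups $K$ with $\core^4(K)=1$, and Section \ref{s:5} uses these groups to prove Theorem \ref{tC}. Theorem \ref{tA} and Corollary \ref{cD} are proved in Section \ref{s:6}, and Theorem \ref{tB} in Section \ref{s:7}.

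\section{Residual cores and graphs of groups}\label{s:1}

All groups in this paper are countable. We write $\core^0(G)=G$ and $\core^{\alpha+1}(G)=\core(\core^\alpha(G))$, with intersections at limit ordinals. The description of depth given above agrees with the original definition by \cite[Lemma 1.4]{Bri}. It shows that a depth is always $0$, $1$, a limit ordinal or the successor of a limit ordinal.

The first three of the following facts are proved by transfinite induction. The fourth follows from the first, because the series of cores eventually stabilises. We use them freely.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Every homomorphism $G\to G'$ maps $\core^\alpha(G)$ into $\core^\alpha(G')$.
\item $\core^{\beta+\gamma}(G)=\core^\gamma(\core^\beta(G))$.
\item Let $(N_\beta)$ be a descending series of normal subgroups with $N_0=G$, continuous at limit ordinals, whose factors $N_\beta/N_{\beta+1}$ are residually finite. Then $\core^\beta(G)\le N_\beta$ for all $\beta$. In particular, $\core^\alpha(G/\core^\alpha(G))=1$.
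\item $G$ has a depth if and only if it has no subgroup $N\ne1$ with $\core(N)=N$.
\end{enumerate}
\end{lemma}

The next lemma is contained in \cite[Lemma 1.7]{Bri}; we include a short proof.

\begin{lemma}\label{l:free}
If $\G$ is a free product of groups $A_i$ with $\core^\alpha(A_i)=1$, then $\core^\alpha(\G)=1$.
\end{lemma}

\begin{proof}
Let $N_\beta$ be the kernel of the map from $\G$ to the free product of the groups $A_i/\core^\beta(A_i)$. By the Kurosh subgroup theorem, $N_\beta/N_{\beta+1}$ is a free product of a free group and copies of the groups $\core^\beta(A_i)/\core^{\beta+1}(A_i)$. A free product of residually finite groups is residually finite \cite{Gru}. If $\lambda$ is a limit ordinal and $g\notin N_\lambda$, then the finitely many syllables in the normal form of $g$ in $\G/N_\lambda$ all survive in $\G/N_\beta$ for some $\beta<\lambda$, so $g\notin N_\beta$. Hence Lemma \ref{l:basic}(3) applies, and $N_\alpha=1$.
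\end{proof}

Let $\FF(G)$ be the class of free products of a free group and groups isomorphic to subgroups of $G$. It is closed under free products and, by the Kurosh theorem, under passage to subgroups. By Lemma \ref{l:free},
\begin{equation}\label{e:F}
\core^\alpha(G)=1,\ \ \alpha\ge1,\ \ N\in\FF(G)\quad\Longrightarrow\quad\core^\alpha(N)=1 .
\end{equation}

We need three standard facts about graphs of groups \cite{Ser,SW}. The first comes from the action on the Bass--Serre tree, the second is due to Whitehead, and the third is immediate from Britton's lemma.

\begin{lemma}\label{l:BS}
\begin{enumerate}
\item If a normal subgroup $N$ of the fundamental group of a graph of groups meets the edge groups trivially, then $N$ is a free product of a free group and conjugates of its intersections with the vertex groups.
\item A graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical.
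\item Let $F^*$ be the HNN extension of $F$ with stable letters $\rho\in R$ inducing monomorphisms $\phi_\rho\colon F_\rho\to F$, where $F_\rho\le F$. Suppose that $A\le F$ satisfies $\phi_\rho(A\cap F_\rho)=A\cap\phi_\rho(F_\rho)$ for all $\rho$. Then $\gp{A,R}\le F^*$ is the HNN extension of $A$ defined by the restrictions of the $\phi_\rho$ to $A\cap F_\rho$, and $\gp{A,R}\cap F=A$.
\end{enumerate}
\end{lemma}

A presentation is \emph{recursive} if its generators are indexed by a computable subset of $\N$ and its relators form a recursively enumerable set of non-empty words. It is \emph{aspherical} if its presentation complex $X$ is aspherical. A \emph{weight} is a function $\eps$ from the set of relators to $\Z/2$; it defines a class $[\eps]\in H^2(X;\Z/2)$. When $X$ is aspherical, this class determines a central extension of $\pi_1X$ by a group $\gp\zeta$ of order $2$. A presentation of the extension is obtained by adjoining a central involution $\zeta$ and replacing each relation $r=1$ with $r=\zeta^{\eps(r)}$.

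\section{Depths below $\omega^2$}\label{s:2}

Finitely presented groups of these depths were constructed in \cite{Bri}. We recast Bridson's construction, which attaches a group to each generator of another along a cyclic retract, so that it works in dimension $2$ and at transfinite stages.

\begin{definition}
A pair $(W,x)$ is \emph{$\beta$-marked} if $\core^\beta(W)$ is residually finite and $\gp x$ is an infinite cyclic retract of $\core^\beta(W)$. In this case $\depth(W)=\omega\cdot(\beta+1)$.

Let $V$ be a group with a generating set $\{v_i\}$ such that each $\gp{v_i}$ is an infinite cyclic retract of $V$. We write $V[W]$ for the group obtained by amalgamating $V$ with a copy $(W_i,x_i)$ of $(W,x)$ for each $i$, identifying $v_i$ with $x_i$.
\end{definition}

Suppose that $\wt V$ is a central extension of $V$ by a finite group $Z$, and choose lifts $\tilde v_i$ of the $v_i$. We write $\wt V[W]$ for the group obtained by amalgamating $\wt V$ with the groups $W_i\times Z$ along $\gp{\tilde v_i}\times Z=\gp{x_i}\times Z$. It is a central extension of $V[W]$ by $Z$.

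\begin{lemma}\label{l:attach}
Let $(W,x)$ be $\beta$-marked. Then $N=\core^\beta(V[W])$ contains $V$, and the following hold.
\begin{enumerate}
\item If $V$ is residually finite, then so is $N$.
\item If $\core(V)$ is a non-trivial free group, then so is $\core(N)$.
\item If $\core(\wt V)=Z$, then $\core^{\beta+1}(\wt V[W])=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal closure of the groups $M_i=\core^\beta(W_i)$ lies in $N$ and contains $V$. The quotient by it is the free product of the groups $W_i/M_i$, so by Lemma \ref{l:free} this normal closure equals $N$. In particular $N\cap W_i=M_i$.

Since $N$ is generated by vertex stabilisers, the quotient of the Bass--Serre tree of $V[W]$ by $N$ is a tree. So $N$ is the fundamental group of a tree of groups in which each inclusion of an edge group is conjugate to $\gp{v_i}\le V$ or to $\gp{x_i}\le M_i$, and therefore admits a retraction. By working outwards from any given subtree and composing these retractions, we obtain a retraction of $N$ onto the fundamental group of that subtree.

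An amalgam of two residually finite groups over a common retract is residually finite \cite{BE}. In case (1) it follows by induction that the group of each finite subtree is residually finite. These groups are retracts of $N$ and their union is $N$, so $N$ is residually finite.

All edge and vertex groups are retracts of $N$, so $\core(N)$ meets each of them in its own core. Assertion (2) now follows from Lemma \ref{l:BS}(1).

In case (3), the subgroup generated by the $\tilde v_i$ has finite index in $\wt V$. It therefore contains $Z$, and so it equals $\wt V$. Hence $\wt V\le\core^\beta(\wt V[W])$ and $Z\le\core^{\beta+1}(\wt V[W])$. The reverse inclusion follows from (1), as $V=\wt V/\core(\wt V)$ is residually finite.
\end{proof}

\begin{proposition}\label{p:finite}
For each integer $n\ge1$ there is a group of depth $\omega\cdot n$ with a finite $2$-dimensional classifying space, and a group of type $F_\infty$ and depth $\omega\cdot n+1$.
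\end{proposition}

\begin{proof}
The Baumslag--Solitar group $B=\gp{a,b\mid ba^2b^{-1}=a^3}$ is not residually finite. Its natural map to the residually finite group $\Z[1/6]\rtimes\Z$ is injective on $\gp a$, and so has free kernel. Thus $\core(B)$ is a non-trivial free group. The generators $b$ and $ab$ both map to $1$ under a homomorphism $B\to\Z$, so each generates a retract.

Put $\G_1=\Z$, which is $0$-marked, and $\G_{n+1}=B[\G_n]$. If $\G_n$ is $(n-1)$-marked, then $\core^n(\G_{n+1})$ is a non-trivial free group by Lemma \ref{l:attach}(2), and any member of a basis makes $\G_{n+1}$ $n$-marked. So $\depth(\G_n)=\omega\cdot n$ for all $n$. Lemma \ref{l:BS}(2) provides finite $2$-dimensional classifying spaces.

For the successors we follow \cite{Bri} in using Deligne's theorem \cite{Del}: the preimage $\Lambda$ of ${\rm Sp}(6,\Z)$ in the universal cover of ${\rm Sp}(6,\mathbb R)$ is a central extension by $\Z$, and every finite-index subgroup of $\Lambda$ contains $2\Z$. Hence $\Delta=\Lambda/3\Z$ has core $Z=\Z/3$. The group $\wt V=\Delta\ast_Z(Z\times\gp z)$, with $z$ of infinite order, is a central extension of $V={\rm Sp}(6,\Z)\ast\gp z$, and $\core(\wt V)=Z$. We generate $V$ by $z$ and the elements $gz$, where $g$ runs over a finite generating set of ${\rm Sp}(6,\Z)$. Each of these generates an infinite cyclic retract. By Lemma \ref{l:attach}(3), $\wt V[\G_n]$ has depth $\omega\cdot n+1$. It is of type $F_\infty$, because ${\rm Sp}(6,\Z)$ is \cite{BoS} and this class of groups is closed under extensions and amalgams.
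\end{proof}

\section{Aspherical presentations of groups of large depth}\label{s:3}

Let $(I,\prec)$ be a non-empty countable linear order. For $i\in I$, consider the finite sequences
\[
\sigma=((i_1,n_1),\dots,(i_k,n_k)),\qquad k\ge0,\quad i\succ i_1\succ\dots\succ i_k,\quad n_l\ge2 .
\]
Let $W(i)$ be the group with a generator $x_\sigma$ for each such sequence and a relation $x_{\sigma'}^{\,n}=x_\sigma$ whenever $\sigma'$ is obtained by appending a pair $(j,n)$ to $\sigma$. These groups are non-abelian relatives of the generalised Pr\"ufer groups, which realise prescribed Ulm lengths.

As $W(i)$ is the fundamental group of a tree of infinite cyclic groups, its presentation is aspherical and $x(i):=x_\emptyset$ has infinite order. This element is central, being a power of every generator.

\begin{lemma}\label{l:roots}
If the predecessors of $i$ are well-ordered with order type $\beta$, then $\core^\beta(W(i))=\gp{x(i)}$. In particular, $(W(i),x(i))$ is $\beta$-marked.
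\end{lemma}

\begin{proof}
We use induction on $\beta$, the case $\beta=0$ being clear. The group $W(i)$ is the amalgam over $\gp{x(i)}$ of one copy of $W(j)$ for each pair $(j,n)$ with $j\prec i$ and $n\ge2$; in this copy, $x(j)^n=x(i)$.

Fix $\gamma<\beta$, and let $j$ be the element whose predecessors have order type $\gamma$. By induction, $x(i)$ has an $n$-th root in $\core^\gamma(W(i))$ for every $n\ge2$. It therefore dies in every finite quotient of that group, and so lies in $\core^{\gamma+1}(W(i))$. As $\gamma<\beta$ was arbitrary, $x(i)\in\core^\beta(W(i))$.

The quotient $W(i)/\gp{x(i)}$ is the free product of the groups $W(j)/\gp{x(j)^n}$. With $j$ and $\gamma$ as above, $\core^\gamma(W(j)/\gp{x(j)})=1$ by induction. So $\core^\gamma(W(j)/\gp{x(j)^n})$ is finite, and the next core is trivial. Since $\gamma+1\le\beta$, Lemma \ref{l:free} gives $\core^\beta(W(i)/\gp{x(i)})=1$.
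\end{proof}

Now consider the direct product of two free groups of infinite rank,
\[
V=\gp{a_n,b_n\ (n\in\N)\mid [a_n,b_m]\ (n,m\in\N)} .
\]
This presentation is aspherical, $V$ is residually finite, and each generator spans an infinite cyclic retract. Give the relator $[a_n,b_m]$ weight $1$ if $n=m$ and weight $0$ otherwise, and let $\wt V$ be the resulting central extension by $\gp\zeta$. In any finite quotient of $\wt V$ we have $a_n=a_m$ for some $n\ne m$, whence $\zeta=[a_n,b_n]=[a_m,b_n]=1$. Thus $\core(\wt V)=\gp\zeta$.

Define $G(I)$ to be the free product of the groups $V[W(i)]$, $i\in I$. We present it by combining the presentations above, identifying the generator $x(i)$ in each copy of $W(i)$ with the corresponding generator of $V$. Let $X(I)$ be the presentation complex, which is aspherical by Lemma \ref{l:BS}(2). Extend the weights on the copies of $V$ by zero to a weight $\eps_I$, and let $\wt G(I)$ be the corresponding central extension. If $I$ is computable, then the presentation is recursive and $\eps_I$ is computable, uniformly in $I$.

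\begin{proposition}\label{p:GI}
\begin{enumerate}
\item If $I$ is well-ordered with order type $\alpha$, then $\depth(G(I))=\omega\cdot\alpha$ and $\core^\alpha(\wt G(I))=\gp\zeta$.
\item If $I$ is not well-ordered, then $G(I)$ contains $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\beta<\alpha$, and let $i$ be the element whose predecessors have order type $\beta$. By Lemmas \ref{l:roots} and \ref{l:attach}, $\core^\beta(V[W(i)])$ is infinite, $\core^{\beta+1}(V[W(i)])=1$, and $\zeta\in\core^{\beta+1}(\wt V[W(i)])$. Hence $\core^\beta(G(I))$ is infinite for all $\beta<\alpha$, and $\zeta\in\core^\alpha(\wt G(I))$. By Lemma \ref{l:free}, $\core^\alpha(G(I))=1$. Both assertions follow.

(2) Given $i\succ i_1\succ i_2\succ\cdots$, put $\sigma_k=((i_1,2),\dots,(i_k,k+1))$. The union of the subgroups $\gp{x_{\sigma_k}}\le W(i)$ is isomorphic to $\Q$.
\end{proof}

\section{Encoding register machines in groups of small depth}\label{s:4}

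Let $E$ be a set of quadruples $e=(e_0,e_1,e_2,e_3)\in\{0,1\}\times\N^3$. Let $T$ be the free group with basis $\{s_e\mid e\in E\}$, and for $j=1,2,3$ put
\[
A_j=\gp{s_{e'}^{-1}s_e\mid e,e'\in E,\ e_j=e'_j}\le T .
\]
For each $k$ that occurs as a $j$-th coordinate in $E$, choose $e(j,k)\in E$ with $j$-th coordinate $k$. These choices need not be effective. The group $A_j$ has basis
\begin{equation}\label{e:basis}
\{\,s_{e(j,e_j)}^{-1}s_e\mid e\in E,\ e\ne e(j,e_j)\,\}.
\end{equation}

\begin{proposition}\label{p:machine}
If $E$ is recursively enumerable, then there is a group $K$ with a finite aspherical presentation, containing finitely generated free subgroups $S,C_1,C_2,C_3$, such that:
\begin{enumerate}
\item $\core^4(K)=1$;
\item $T\le S$ and $A_j\le C_j$, and $L=\gp{S,C_1,C_2,C_3}$ is the group obtained by amalgamating $S$ with each $C_j$ along $A_j$;
\item there is a homomorphism $\chi\colon C_1\to\Z/2$ with $\chi(s_{e'}^{-1}s_e)=e_0+e'_0$ whenever $e_1=e'_1$.
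\end{enumerate}
The presentation of $K$ and bases of the $C_j$ can be computed from an algorithm that enumerates $E$.
\end{proposition}

The proof occupies this section. The encoding of computations by stable letters is modelled on \cite{AC}. We arrange it so that all associated subgroups are free and the isomorphisms between them extend to automorphisms of a single residually finite group.

\subsection{The machine}
A register machine has $n$ registers and a finite set of states, including a halting state $q_*$. Every other state carries one instruction, which is either ``add $1$ to register $i$ and go to state $q'$'', or ``if register $i$ is non-zero, subtract $1$ from it and go to $q'$; if it is zero, go to $q''$''. We regard an instruction of the first kind as one \emph{rule} (an increment), and an instruction of the second kind as two rules (a decrement and a zero test). Let $R$ be the set of rules.

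A \emph{configuration} is a pair $c=(q,m)$, where $q$ is a state and $m\in\N^n$. If $q\neq q_*$, exactly one rule $\rho$ applies to $c$, and we write $\rho(c)$ for the result. If $q=q_*$, no rule applies. We call $c$ \emph{accepted} if the computation starting at $c$ ends at $c_*=(q_*,0)$.

Register machines compute all partial recursive functions \cite{Min}. So we can construct a machine, with $n\ge3$ and two distinguished states $q_0,q_1$, in which the accepted configurations with state $q_0$ or $q_1$ are exactly
\[
c(e)=(q_{e_0},(e_1,e_2,e_3,0,\dots,0)),\qquad e\in E .
\]
Indeed, started in one of these states, the machine first checks that registers $4,\dots,n$ are empty, and loops forever if they are not. It then runs a procedure that terminates exactly on $E$, and finally it empties every register and halts.

\subsection{The group of the machine}
Let $U$ be the free group on $a_i,b_i$ $(1\le i\le n)$. Let $F$ be the free product of $U$ with the free group on a letter $y$ and letters $t_q$, one for each state $q$. For $k\in\N$, a configuration $c=(q,m)$, and $j\in\{1,2,3\}$, define
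\begin{gather*}
u_i(k)=a_i^{2^k}b_i,\qquad u(m)=u_1(m_1)\cdots u_n(m_n),\\
w_c=u(m)\,t_q\,u(m)^{-1},\qquad y_{j,k}=u_j(k)\,y\,u_j(k)^{-1},\qquad g_{j,c}=y_{j,m_j}w_c .
\end{gather*}
The kernel $J$ of the retraction $F\to U$ has a \emph{standard basis}, consisting of the conjugates of $y$ and the $t_q$ by elements of $U$. The $w_c$ and the $y_{j,k}$ are distinct members of this basis. We put $S=\gp{U,t_{q_0},t_{q_1}}$ and embed $T$ in $S$ by setting $s_e=w_{c(e)}$.

Let $\rho$ be a rule that acts on register $i$ and changes the state from $q$ to $q'$. Let $F_\rho\le F$ be the subgroup freely generated by $y$, $t_q$, the letters $a_l,b_l$ with $l\ne i$, and
\[
a_i,\,b_i\ \text{ (increment)},\qquad a_i^2,\,b_i\ \text{ (decrement)},\qquad a_ib_i\ \text{ (zero test)}.
\]
Define a monomorphism $\phi_\rho\colon F_\rho\to F$ as follows. It sends $t_q$ to $t_{q'}$. For an increment it sends $a_i$ to $a_i^2$, and for a decrement it sends $a_i^2$ to $a_i$. It fixes all of the other listed generators. Let
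\[
K_0=\gp{F,R\mid \rho g\rho^{-1}=\phi_\rho(g)\ \ (\rho\in R,\ g\in F_\rho)} .
\]

\begin{lemma}\label{l:B}
For $j=1,2,3$, the subgroup $B_j=\gp{g_{j,c_*},R}\le K_0$ is free on the given generators, and $B_j\cap S=A_j$.
\end{lemma}

\begin{proof}
Each of $F_\rho$, $\phi_\rho(F_\rho)$ and $S$ is the free product of a subgroup $U'\le U$ with the free group on some of the letters $y,t_q$. Its intersection with $J$ is therefore generated by a subset of the standard basis, namely the $U'$-conjugates of those letters. Observe that $u_i(k)\in\gp{a_i^2,b_i}$ if and only if $k\ge1$, and $u_i(k)\in\gp{a_ib_i}$ if and only if $k=0$. From the definitions we deduce:
\begin{itemize}
\item[(a)] $w_c\in F_\rho$ if and only if $\rho$ applies to $c$, and in this case $g_{j,c}\in F_\rho$ and $\phi_\rho(g_{j,c})=g_{j,\rho(c)}$;
\item[(b)] $w_{c'}\in\phi_\rho(F_\rho)$ if and only if $c'=\rho(c)$ for some $c$.
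\end{itemize}

Let $A$ be the subgroup generated by the $g_{j,c}$ with $c$ accepted. The endomorphism $\kappa$ of $F$ that kills $y$ and fixes the other letters sends $g_{j,c}$ to $w_c$, so these generators form a basis of $A$. Also, $\kappa$ maps each of $F_\rho$, $\phi_\rho(F_\rho)$ and $S$ into itself. Therefore:
\begin{itemize}
\item[(c)] if a reduced word in the $g_{j,c}$ lies in one of these subgroups, then so does $w_c$ for every $c$ that occurs in the word.
\end{itemize}
By (a)--(c), $A\cap F_\rho$ is generated by the $g_{j,c}$ such that $c$ is accepted and $\rho$ applies to $c$, while $A\cap\phi_\rho(F_\rho)$ is generated by the $g_{j,\rho(c)}$ such that $\rho(c)$ is accepted. The machine is deterministic, so $c$ is accepted if and only if $\rho(c)$ is. Hence Lemma \ref{l:BS}(3) applies. It shows that $\gp{A,R}\cap F=A$, and that $\gp{A,R}$ is defined, on the generators $R$ and $g_{j,c}$, by one relation
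\[
g_{j,c}=\rho^{-1}g_{j,\rho(c)}\,\rho
\]
for each accepted $c\ne c_*$. This relation expresses $g_{j,c}$ in terms of a generator with a shorter accepting computation. Eliminating these generators and relations, we see that $\gp{A,R}=B_j$ is free on $g_{j,c_*}$ and $R$.

It remains to show that $A\cap S=A_j$. If $e_j=e'_j$ then $s_{e'}^{-1}s_e=g_{j,c(e')}^{-1}g_{j,c(e)}$, so $A_j\le A\cap S$. Conversely, let $g\in A\cap S$. By (c), $g$ is a word in the elements $g_{j,c(e)}=y_{j,e_j}s_e$ with $e\in E$. Since $\kappa$ fixes $S$ pointwise, $g=\kappa(g)\in T$. On the other hand $g\in\gp{A_j,P}$, where $P$ is generated by the elements $y_{j,k}s_{e(j,k)}$. The $y_{j,k}$ and $s_e$ are distinct members of a basis, so $\gp{T,P}=T\ast P$. Thus $g\in(A_j\ast P)\cap T=A_j$.
\end{proof}

\subsection{Proof of Proposition \ref{p:machine}}
Define
\[
K=\gp{K_0,\tau_1,\tau_2,\tau_3\mid [\tau_j,B_j]=1\ (j=1,2,3)},\qquad C_j=\tau_jS\tau_j^{-1}.
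\]
This group is obtained from $F$ by finitely many HNN extensions along free subgroups with explicit finite bases. It therefore has an explicit finite aspherical presentation.

By Lemmas \ref{l:B} and \ref{l:BS}(3), $\gp{S,\tau_1,\tau_2,\tau_3}$ is the HNN extension of $S$ in which $\tau_j$ centralises $A_j$. The normal closure of $S$ in this extension is a tree product of conjugates of $S$, over the Cayley tree of the free group $\gp{\tau_1,\tau_2,\tau_3}$. The group $L$ corresponds to the subtree with vertices $1,\tau_1,\tau_2,\tau_3$. This proves (2). For (3), let $\chi(\tau_1s\tau_1^{-1})$ be the exponent sum of $t_{q_1}$ in $s\in S$, modulo $2$.

For (1), let $\overline F\ge F$ be the free product obtained by enlarging each free factor $\gp{a_i}$ to a copy of $\Z[1/2]$. This group is residually finite, because $\Z[1/2]$ is. Each $\phi_\rho$ extends to an automorphism of $\overline F$, which interchanges $t_q$ and $t_{q'}$ and multiplies the $i$-th copy of $\Z[1/2]$ by $2$, $\frac12$ or $1$. Writing $F(R)$ for the free group on $R$, we obtain homomorphisms
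\[
K\longrightarrow K_0\longrightarrow\overline F\rtimes F(R),
\]
where the first kills the $\tau_j$. The first is injective on $K_0$ and the second is injective on $F$, so both have free kernel, by Lemma \ref{l:BS}(1). Thus $K$ has a normal series with four residually finite factors. \qed

\section{A Higman embedding that controls residual cores}\label{s:5}

Theorem \ref{tC} is the case $X'=X$ of the following result. Other choices of $X'$ will be needed only in Section \ref{s:7}.

\begin{theorem}\label{t:embed}
Let $X$ be the complex of a recursive presentation with a computable weight $\eps$. There is a finite presentation, with complex $Y$, and a cellular map $f\colon X\to Y$ such that $[\eps]=f^*\eta$ for some $\eta\in H^2(Y;\Z/2)$, with the following property. Let $X'$ be any countable connected CW complex containing $X$ as a subcomplex, and put
\[
Y'=Y\cup_fX',\qquad G'=\pi_1X',\qquad H'=\pi_1Y'.
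\]
Then:
\begin{enumerate}
\item $G'\to H'$ is injective;
\item $\core^4(H')\in\FF(G')$;
\item if $X'$ is aspherical, then so is $Y'$.
\end{enumerate}
The finite presentation can be computed from algorithms for the given presentation and weight.
\end{theorem}

\begin{proof}
We may assume that each generator occurs in some relator. To arrange this, add for each generator $a$ a new generator $a'$ and a relator $aa'$ of weight $0$. The enlarged complexes deformation retract onto $X$ and $X'$.

\smallskip
\emph{Step 1: Cutting into triangles.}
Subdivide $X$ barycentrically. Give the original vertex colour $1$, the midpoints of the edges colour $2$, and the centres of the $2$-cells colour $3$. An edge of the subdivision has \emph{type $j$} if it joins colours $j$ and $j+1$ modulo $3$, and we direct it from $j$ to $j+1$. Label the edges of each type by distinct natural numbers, using a computable coding.

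Each triangle is determined by the labels $e_1,e_2,e_3$ of its edges of types $1,2,3$. Put $e_0=\eps(r)$ for the first triangle in the $2$-cell of each relator $r$, and $e_0=0$ for the other triangles. The resulting quadruples form a recursively enumerable set $E$, which we identify with the set of triangles. We adopt the notation of Section \ref{s:4} for this $E$.

Let $X_E\subseteq X'_E$ be obtained from $X\subseteq X'$ by identifying all vertices of the subdivision of $X$ to one point. Then $X'_E$ is homotopy equivalent to a wedge of $X'$ and circles, and $X_E$ is the complex of the presentation
\[
\gp{x_{j,k}\mid x_{1,e_1}x_{2,e_2}x_{3,e_3}\ (e\in E)},
\]
in which every generator occurs in a relator.

Let $X_D$ be the complex of the presentation $D=\gp{x_1,x_2,x_3\mid x_1x_2x_3}$, and let $\ell_j\subset X_D$ be the circle labelled $x_j$. The group $D$ is free of rank $2$, and $X_D$ is aspherical. The colouring folds $X$ onto a $2$-simplex, and this induces a map $\theta\colon X_E\to X_D$ with $x_{j,k}\mapsto x_j$. The composite $X\to X_E\to X_D$ is null-homotopic, since it factors through the simplex. Each triangle $e$ gives a map $\iota_e\colon X_D\to X_E$ with $\theta\iota_e={\rm id}$.

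\smallskip
\emph{Step 2: The target complex.}
Take $K,S,C_j,L$ from Proposition \ref{p:machine}. Let $BA_j$ be the rose on the basis \eqref{e:basis}. Using mapping cylinders, choose based classifying complexes that realise the inclusions of groups as inclusions of subcomplexes:
\[
BA_1\vee BA_2\vee BA_3\subseteq BT\subseteq BS,\qquad BA_j\subseteq BC_j,\qquad BL\subseteq BK .
\]
Here $BL$ is formed by gluing each $BC_j$ to $BS$ along $BA_j$, as Proposition \ref{p:machine}(2) allows. Define subcomplexes of $BK\times X_D$ by
\begin{align*}
Y_1&=(BT\vee X_D)\cup\textstyle\bigcup_j(BA_j\times\ell_j), & Y_2&=Y_1\cup BS,\\
Y_3&=Y_2\cup\textstyle\bigcup_j(BC_j\times\ell_j), & Y_4&=Y_3\cup BK .
\end{align*}
The complex $Y_4$ is obtained from $BK\vee X_D$ by attaching each $BC_j\times\ell_j$ along $BC_j\vee\ell_j$. Up to based homotopy equivalence, $BC_j$ is a finite rose and $BK$ is the finite presentation complex of $K$. So $Y_4$ is homotopy equivalent to the complex $Y$ of the finite presentation
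\begin{equation}\label{e:H}
\gp{K,x_1,x_2,x_3\mid x_1x_2x_3,\ \ [c,x_j]\ \ (c\text{ in a basis of }C_j,\ j=1,2,3)} .
\end{equation}
This presentation is computable from the data.

\smallskip
\emph{Step 3: The map $f$.}
Form $Y_0$ from $X_E\vee X_D$ by attaching a copy of $X_D\times[0,1]$ for each $e\in E$, gluing one end to $X_D$ by the identity and the other to $X_E$ by $\iota_e$. For each $e$ this adds an edge $s_e$, three squares and one $3$-cell. The triangle $e$ of $X_E$ is a free face of this $3$-cell. Collapsing all of the $3$-cells through these faces leaves the complex of the presentation
\[
\gp{x_j,\ x_{j,k},\ s_e\mid x_1x_2x_3,\ \ s_ex_js_e^{-1}=x_{j,e_j}\ (e\in E,\ j=1,2,3)} .
\]
Eliminate each generator $x_{j,k}$ using the relation indexed by $j$ and $e(j,k)$. This does not change the homotopy type. Up to conjugacy, the remaining squares become the commutators $[s_{e(j,e_j)}^{-1}s_e,\,x_j]$, one for each member of the basis \eqref{e:basis}. The same complex is obtained from $Y_1$ on replacing $BT$ by the rose on the $s_e$. We therefore have a homotopy equivalence $h\colon Y_0\to Y_1$ with $s_e\mapsto s_e$ and $x_j\mapsto x_j$. Define $f$ to be the composite
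\[
X\to X_E\subseteq Y_0\xrightarrow{\,h\,}Y_1\subseteq Y_4\simeq Y .
\]

\smallskip
\emph{Step 4: Proof of (1)--(3).}
For $0\le i\le4$, let $Y'_i$ be obtained by attaching $X'$ to $Y_i$ along the above map $X\to Y_i$. By the gluing lemma for homotopy equivalences, $Y'_0\simeq Y'_1$ and $Y'_4\simeq Y'$.

The inclusion $Y_4\subseteq BK\times X_D$ induces homomorphisms $\pi_1Y_i\to K\times D$. These send $x_{j,e_j}=s_ex_js_e^{-1}$ to $(1,x_j)$. So they agree with $(1,\theta_*)$ on $\pi_1X_E$, and are trivial on the image of $\pi_1X$. By van Kampen's theorem they extend to compatible homomorphisms
\[
p_i\colon\pi_1Y'_i\to K\times D
\]
that are trivial on $G'$. We claim that, for each $i$,
\begin{itemize}
\item[$(*)$] $G'$ embeds in $\pi_1Y'_i$, the kernel of $p_i$ lies in $\FF(G')$, and $Y'_i$ is aspherical if $X'$ is.
\end{itemize}

The complex $Y'_0$ is a graph of spaces with one vertex space $X'_E\vee X_D$ and one edge space $X_D$ for each $e$. The map $p_0$ sends each copy of $D$ isomorphically to $1\times D$. So the edge maps are $\pi_1$-injective, and $\ker p_0$ meets the edge groups trivially. The vertex space is homotopy equivalent to a wedge of $X'$ and circles. Lemma \ref{l:BS}(1) and (2) now give $(*)$ for $i=0$, and hence for $i=1$.

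The remaining complexes are built as follows:
\begin{itemize}
\item $Y'_2$ from $Y'_1$, by attaching $BS$ along $BT$;
\item $Y'_3$ from $Y'_2$, by attaching $BC_j\times\ell_j$ along $BA_j\times\ell_j$ for $j=1,2,3$;
\item $Y'_4$ from $Y'_3$, by attaching $BK$ along $BL$.
\end{itemize}
In each case the new vertex spaces and the edge spaces are aspherical, and their fundamental groups map injectively to $K\times D$. So the edge maps are $\pi_1$-injective, and $\ker p_i$ meets the edge groups and the new vertex groups trivially. It meets the old vertex group in $\ker p_{i-1}$. By Lemma \ref{l:BS}(1) and (2), $(*)$ passes from $i-1$ to $i$.

This proves (1) and (3). Since $\core^4(K\times D)=1$, we have $\core^4(H')\le\ker p_4$, which proves (2).

\smallskip
\emph{Step 5: The class $\eta$.}
Collapsing everything else to a point gives a map from $Y_4$ to $(BC_1\times\ell_1)/(BC_1\vee\ell_1)$. Let $\eta$ be the pull-back of the cross product of $\chi\in H^1(BC_1;\Z/2)$ with the generator of $H^1(\ell_1;\Z/2)$. On $Y_1$, this class is represented by the cochain that has value $\chi(a)$ on the cell $a\times\ell_1$, for $a$ in the basis of $A_1$, and vanishes on all other $2$-cells.

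The collapse in Step 3 pushes the triangle $e$ onto the $2$-cell of $X_D$ and the three squares indexed by $e$. Hence the restriction of $h^*\eta$ to $X_E$ is represented by
\[
e\longmapsto\chi(s_{e(1,e_1)}^{-1}s_e)=e_0+e(1,e_1)_0 .
\]
The second summand is the coboundary of the $1$-cochain that has value $e(1,k)_0$ on $x_{1,k}$ and vanishes on edges of types $2$ and $3$. The first summand has total $\eps(r)$ over the triangles in the $2$-cell of $r$. Thus $f^*\eta=[\eps]$.
\end{proof}

\section{Finitely presented groups and computable ordinals}\label{s:6}

The upper bound in Theorem \ref{tA} is a boundedness argument of a kind familiar in recursion theory. We use the following form of a theorem of Kleene and Spector (see \cite[Chapter 16]{Rog}): there is a uniformly computable sequence $(I_k)_{k\in\N}$ of non-empty linear orders such that
\[
{\rm WO}=\{k\mid I_k\text{ is well-ordered}\}
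\]
is $\Pi^1_1$-complete. In particular, ${\rm WO}$ is not $\Sigma^1_1$.

We code a subgroup of a recursively presented group by the set of all words that represent its elements. Equality of words is recursively enumerable, so being the code of a subgroup is an arithmetical condition.

\begin{lemma}\label{l:arith}
The relation $g\in\core(N)$ is arithmetical in the word $g$ and the subgroup $N$, uniformly in the recursive presentation.
\end{lemma}

\begin{proof}
Let $g\in N$. By compactness of ${\rm Sym}(d)^N$, we have $g\notin\core(N)$ if and only if there exists $d$ with the following property: for every finite set $P\subseteq N$ containing $g$, there is a map $\psi\colon P\to{\rm Sym}(d)$ such that $\psi(g)\ne1$ and $\psi(uv)=\psi(u)\psi(v)$ whenever $u,v,uv\in P$. Every quantifier here ranges over finite objects.
\end{proof}

\begin{proposition}\label{p:bound}
If a recursively presented group $G$ has a depth, then that depth is a computable ordinal.
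\end{proposition}

\begin{proof}
The computable ordinals form an initial segment that is closed under multiplication. So it suffices to show that $\core^\beta(G)=1$ for some computable $\beta$. Suppose that there is no such $\beta$, and consider the following condition on $k$:
\begin{quote}
there is a family $(N_i)_{i\in I_k}$ of non-trivial subgroups of $G$ such that $N_i\le\core(N_j)$ whenever $j\prec i$.
\end{quote}
By Lemma \ref{l:arith}, this condition is $\Sigma^1_1$. It holds if $k\in{\rm WO}$: take $N_i=\core^\beta(G)$, where $\beta$ is the order type of the predecessors of $i$, which is computable.

Conversely, suppose that the condition holds and that $i_0\succ i_1\succ\cdots$ in $I_k$. The subgroups $N_{i_l}$ form an ascending chain. Their union $N$ satisfies $N_{i_l}\le\core(N_{i_{l+1}})\le\core(N)$ for all $l$. So $\core(N)=N\ne1$, contrary to Lemma \ref{l:basic}(4). Thus the condition defines ${\rm WO}$, which is impossible.
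\end{proof}

The next lemma will also be used in Section \ref{s:7}.

\begin{lemma}\label{l:transfer}
Let $I$ be well-ordered with order type $\alpha\ge1$, and suppose that $G(I)\le H$ and $\core^\alpha(H)=1$. Then $\depth(H)=\omega\cdot\alpha$. If $\eta\in H^2(H;\Z/2)$ restricts to $[\eps_I]$, then the corresponding central extension $\wt H$ has depth $\omega\cdot\alpha+1$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{p:GI}(1). For $\beta<\alpha$, the group $\core^\beta(H)$ contains the infinite group $\core^\beta(G(I))$. The preimage of $G(I)$ in $\wt H$ is $\wt G(I)$, so $\core^\alpha(\wt H)$ contains the central $\Z/2$. It is no larger, because $\core^\alpha(H)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{p:bound}. Finite groups realise $0$ and $1$, so it remains to prove the last sentence of the theorem.

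Write $\lambda=\omega\cdot\alpha$; then $\alpha\le\lambda$ is computable. Proposition \ref{p:finite} deals with finite $\alpha$. If $\alpha$ is infinite, choose a computable well-order $I$ of type $\alpha$, and apply Theorem \ref{t:embed} with $X'=X=X(I)$ and $\eps=\eps_I$. The finite $2$-complex $Y$ is aspherical, and $H=\pi_1Y$ contains $G(I)$. By \eqref{e:F},
\[
\core^\alpha(H)=\core^{4+\alpha}(H)=\core^\alpha(\core^4(H))=1 .
\]
By Lemma \ref{l:transfer}, $H$ has depth $\lambda$, and a central extension of $H$ by $\Z/2$ has depth $\lambda+1$. This extension is of type $F_\infty$, since $H$ and $\Z/2$ are. \qed

\subsection{Proof of Corollary \ref{cD}}
The set in question is $\Pi^1_1$, by Lemmas \ref{l:basic}(4) and \ref{l:arith}. Given $k$, we can use Theorem \ref{t:embed} to compute a finite presentation of a group $H_k\ge G(I_k)$ with $\core^4(H_k)\in\FF(G(I_k))$. If $I_k$ is well-ordered of type $\alpha$, then $\core^{4+\alpha}(H_k)=1$. Otherwise $H_k$ contains $\Q$, by Proposition \ref{p:GI}(2), and so has no depth. This reduces ${\rm WO}$ to our set. \qed

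\section{Groups of type $FP$ and arbitrary countable ordinals}\label{s:7}

We shall apply Theorem \ref{t:embed} to a single recursive presentation, in which any chosen set of triangular relations can be imposed by killing acyclic subgroups. The use of acyclic complexes to vary a group without disturbing its homological finiteness comes from the work of Bestvina and Brady \cite{BB} and Leary \cite{Lea}; see also \cite{BL}.

\begin{lemma}\label{l:acyclic}
There is a recursive presentation whose complex $\Omega$ is acyclic and aspherical, with $\pi_1\Omega$ residually finite, and which has the following property. There exist $w\in\pi_1\Omega$, a residually finite group $M$, and an element $\mu\in M$ of infinite order, such that for every $k\in\Z$ some homomorphism $\psi_k\colon\pi_1\Omega\to M$ sends $w$ to $\mu^k$.
\end{lemma}

\begin{proof}
Let
\[
\Pi=\gp{a_n,b_n\ (n\in\N)\mid a_n=[a_{n+1},b_{n+1}],\ b_n=[a_{n+1},b_{n+1}^2]} .
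\]
The presentation complex is an ascending union of subcomplexes, each homotopy equivalent to a rose with two petals. The inclusions are injective on $\pi_1$ and zero on $H_1$. So the complex is aspherical and acyclic, and $\Pi\ne1$. The group $\Pi$ embeds in the mapping torus of an injective endomorphism of a free group of rank $2$, and such mapping tori are residually finite by a theorem of Borisov and Sapir \cite{BSa}.

Choose a finite quotient $\Pi\to\Phi$, written $g\mapsto\bar g$, and $p\in\Pi$ with $\bar p\ne1$. Let $M=\Z\wr\Phi$, which is finitely generated and virtually abelian, and let $\nu$ generate one of the summands of its base. Then $\mu=\nu\bar p\nu^{-1}\bar p^{-1}$ is a non-trivial element of the free abelian base.

Let $\Omega$ be the wedge of two copies of the complex of $\Pi$, so that $\pi_1\Omega=\Pi\ast\Pi'$. Let $w=p\,p'^{-1}$, where $p'$ is the copy of $p$ in $\Pi'$. Define $\psi_k$ by $g\mapsto\nu^k\bar g\nu^{-k}$ on $\Pi$ and $g'\mapsto\bar g$ on $\Pi'$. Then $\psi_k(w)=\nu^k\bar p\nu^{-k}\bar p^{-1}=\mu^k$.
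\end{proof}

Take a rose with petals $z_{j,k}$, where $j\in\{1,2,3\}$ and $k\in\N$. For $d\in\N^3$, write $r_d=z_{1,d_1}z_{2,d_2}z_{3,d_3}$. For every $d$, wedge on a copy $\Omega_d$ of $\Omega$, and attach a $2$-cell along $r_dw_d^{-1}$, where $w_d$ is the copy of a fixed word representing $w$. The result is the complex $X$ of a recursive presentation. Let $\eps$ be the weight that is $1$ on the cells $r_dw_d^{-1}$ with $d_1,d_2,d_3$ all odd, and $0$ on all other cells. Fix $f\colon X\to Y$ and $\eta$ as in Theorem \ref{t:embed}.

\subsection{Proof of Theorem \ref{tB}}
Write $\lambda=\omega\cdot\alpha$. By Proposition \ref{p:finite}, we may assume that $\alpha$ is infinite. Let $I$ be a well-order of type $\alpha$.

\smallskip
\emph{Step 1: Choosing the relations.}
Subdivide $X(I)$ repeatedly, until it is the barycentric subdivision of a simplicial complex and each original open $2$-cell contains a closed triangle. The vertices are then $3$-coloured, and every circuit of length $3$ bounds a triangle. Assign types and directions to the edges as in Section \ref{s:5}. Mark one closed triangle inside each open $2$-cell of $\eps_I$-weight $1$. The marked triangles are disjoint, and their indicator function represents $[\eps_I]$.

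Label the edges of each type by distinct natural numbers, using odd numbers for the edges of marked triangles and even numbers for the rest. A triangle is then marked if and only if its three labels are odd. For each pair $(j,k)$ that has not been used, add an isolated edge of type $j$ with label $k$ and two new vertices. Now identify all of the vertices. This gives the complex $\Sigma$ of the presentation $\gp{z_{j,k}\mid r_d\ (d\in\Theta)}$, where $\Theta\subseteq\N^3$ is the set of label triples of triangles. It is homotopy equivalent to a wedge of $X(I)$ and circles.

List the vertices, before identification, as $v_0,v_1,\dots$. Define $\xi\colon\pi_1\Sigma\to\Z$ by sending an edge from $v_m$ to $v_n$ to $2^n-2^m$. Among the three edges in $r_d$, each colour occurs once at an initial vertex and once at a terminal vertex. A non-empty signed sum of distinct powers of $2$ is non-zero. So $\xi(r_d)=0$ if and only if the three edges form a circuit, that is, if and only if $d\in\Theta$.

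\smallskip
\emph{Step 2: Imposing the relations.}
Form $X'$ from $X$ by attaching a cone on $\Omega_d$ for each $d\in\Theta$. Collapsing these cones is a homotopy equivalence. It shows that $X'$ is homotopy equivalent to the graph of spaces in which $\Sigma$ is joined to each $\Omega_d$ with $d\notin\Theta$ by an annulus identifying $r_d$ with $w_d$. Both of these elements have infinite order. So $X'$ is aspherical, and $G'=\pi_1X'$ contains $G(I)$.

Define $G'\to M$ by $g\mapsto\mu^{\xi(g)}$ on $\pi_1\Sigma$ and by $\psi_{\xi(r_d)}$ on $\pi_1\Omega_d$. These maps agree on the edge groups and are injective on them. So $\core(G')$ meets the edge groups trivially. By Lemma \ref{l:BS}(1), it is a free product of a free group and groups that embed in $\pi_1\Sigma$ or $\pi_1\Omega$. Lemma \ref{l:free} gives $\core^\alpha(G')=\core^{1+\alpha}(G')=1$.

By Theorem \ref{t:embed} and \eqref{e:F}, the complex $Y'=Y\cup_fX'$ is aspherical, its fundamental group $H'$ contains $G(I)$, and $\core^\alpha(H')=\core^{4+\alpha}(H')=1$. So $\depth(H')=\lambda$, by Lemma \ref{l:transfer}.

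\smallskip
\emph{Step 3: Finiteness.}
The complex $Y'$ is obtained from the finite $2$-complex $Y$ by attaching copies of the cone $C\Omega$ along maps $\Omega\to Y$. Let $\widehat Y$ be the preimage of $Y$ in the universal cover of $Y'$. The homology of that cover relative to $\widehat Y$ is a direct sum of copies of $H_*(C\Omega,\Omega)$, which vanishes because $\Omega$ is acyclic. The cover is contractible, so the $2$-complex $\widehat Y$ is acyclic. The group $H'$ acts freely on it, with quotient $Y$.

\smallskip
\emph{Step 4: The successor.}
Since $\Omega$ is acyclic, the restriction maps
\[
H^2(Y';\Z/2)\to H^2(Y;\Z/2),\qquad H^2(X';\Z/2)\to H^2(X;\Z/2)
\]
are isomorphisms. Let $\eta'\in H^2(H';\Z/2)$ be the class that extends $\eta$. Its pull-back to $X'$ is the unique class that extends $[\eps]$. As $\eps$ vanishes on each $\Omega_d$, that class is represented by $\eps$, extended by zero over the cones. After the cones are collapsed, this cochain restricts on $\Sigma$ to the indicator function of the marked triangles. So $\eta'$ restricts to $[\eps_I]$ on $G(I)$. By Lemma \ref{l:transfer}, the corresponding central extension of $H'$ has depth $\lambda+1$. It is of type $FP_\infty$, since $H'$ and $\Z/2$ are. \qed

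\medskip
Our constructions give no control over curvature, and we do not know the answer to the following question.

\begin{question}
Is every computable limit ordinal the residual finiteness depth of a ${\rm CAT}(0)$ group, or of a hyperbolic group?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} S. Aanderaa and D. E. Cohen, \emph{Modular machines, the word problem for finitely presented groups and Collins' theorem}, in: Word Problems II, Stud. Logic Found. Math. 95, North-Holland, 1980, 1--16.

\bibitem{BM} L. Bartholdi and R. Mikhailov, \emph{Every countable group embeds in a group of type $FP_n$}, arXiv:2609.37562.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BE} J. Boler and B. Evans, \emph{The free product of residually finite groups amalgamated along retracts is residually finite}, Proc. Amer. Math. Soc. \textbf{37} (1973), 50--52.

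\bibitem{BoS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{BSa} A. Borisov and M. Sapir, \emph{Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms}, Invent. Math. \textbf{160} (2005), 341--356.

\bibitem{Bri} M. R. Bridson, \emph{Ordinals arising as residual finiteness depths}, Rev. Mat. Iberoam. \textbf{42} (2026), 633--646; arXiv:2411.07757.

\bibitem{BJ} N. Brody and K. Jankiewicz, \emph{Generalized residual finiteness of groups}, arXiv:2312.15120.

\bibitem{BL} T. Brown and I. J. Leary, \emph{Groups of type $FP$ via graphical small cancellation}, arXiv:2004.04550.

\bibitem{Del} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978), A203--A208.

\bibitem{FFZ} F. Fournier-Facio and M. C. B. Zaremsky, \emph{Finiteness properties and Higman's rope trick}, arXiv:2607.21727.

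\bibitem{Gru} K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem{Hig} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{Lea} I. J. Leary, \emph{Uncountably many groups of type $FP$}, Proc. London Math. Soc. (3) \textbf{117} (2018), 246--276.

\bibitem{Min} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{OAI} OpenAI, \emph{A universal group of type $F_\infty$}, preprint, September 2026, github.com/openai/math.

\bibitem{Rog} H. Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{Sap} M. Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer. Math. Soc. \textbf{27} (2014), 1--42.

\bibitem{SW} P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, in: Homological Group Theory, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 137--203.

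\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
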